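\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{thma}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}
\newtheorem{prob}{Problem}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\p{\mathbb{P}}
\def\fa{\mathcal{F}}
\def\G{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\U{\mathcal{U}}
\def\Ga{\Gamma}
\def\Go{\Gamma^{\circ}}
\def\g{\gamma}
\def\om{\omega}
\def\la{\lambda}
\def\Si{\Sigma}
\def\De{\Delta}
\def\pa{\partial}
\def\td{\widetilde}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{Topological product singularities and Kupka components}
\author{Claude}
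\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a codimension one holomorphic foliation of $\p^n$ is locally \emph{homeomorphic} to a product along a component of its singular set. We prove that this is a Kupka component, so that the foliation is a pencil of hypersurfaces. Lins Neto and Rosas assumed a holomorphic product structure. We also give a version for arbitrary complex manifolds, and an example showing that the hypothesis cannot be replaced by constancy of the Milnor number, or even of the analytic type, of the generic plane sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Basic definitions and results}

Lins Neto \cite{LN} proved that if a codimension one foliation of $\p^n$, $n\ge3$, is locally biholomorphic, along a component $\Ga$ of its singular set, to the product of a plane singularity by a polydisc, then $\Ga$ is a Kupka component. Rosas \cite{Ro} extended this to all codimensions, and to all complex manifolds under a condition on a Chern class. Both proofs differentiate the transition maps between product charts. We show that in codimension one the conclusion depends only on the topology of the foliation.

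Throughout, $\fa$ is a codimension one holomorphic foliation on a complex manifold $M$ of dimension $n\ge3$. Its singular set $\Sing(\fa)$ has codimension at least two, and $N_\fa$ is its normal line bundle.

\begin{definition}\label{d:1}
The foliation $\fa$ is a \emph{topological product} at $a\in\Sing(\fa)$ if there are
\begin{itemize}
\item[a.] a holomorphic foliation $\G$ on a ball $B\subset\C^2$, singular only at the center $0$, and an open ball $D\subset\R^{2n-4}$;
\item[b.] a homeomorphism from a neighborhood $V$ of $a$ onto $B\times D$, sending $\Sing(\fa)\cap V$ to $\{0\}\times D$ and the leaves of $\fa|_V$ to the sets $L\times D$, where $L$ is a leaf of $\G$.
\end{itemize}
We call $V=B\times D$ a \emph{box}. Shrinking $B$ around $0$ and replacing $D$ by a smaller ball gives a \emph{sub-box}.
\end{definition}

\begin{rem}\label{r:11}
In a box the singular set is a topological manifold, so it is locally irreducible of codimension two. It is not assumed to be smooth. The homeomorphism need not respect any family of transversals. The germ $\G$ is arbitrary: it may be dicritical, and its reduction may contain saddle-nodes.
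\end{rem}

\begin{ex}\label{e:1}
A singular point is a \emph{Kupka point} if $d\om\ne0$ there, where $\om$ is a local defining form. At such a point $\fa$ is a holomorphic product \cite{Ku}. A \emph{Kupka component} is an irreducible component of $\Sing(\fa)$ made of Kupka points. Let $P,Q$ be homogeneous polynomials of degrees $p,q$, with $dP\wedge dQ\ne0$ on $\{P=Q=0\}\setminus\{0\}$. The pencil $\fa(P,Q)$ with first integral $P^q/Q^p$ has the Kupka component $\{P=Q=0\}$.
\end{ex}

The converse is due to Cerveau and Lins Neto, Calvo-Andrade, and Brunella.

\begin{thma}[\cite{CL,Ca1,Ca2,Br2}]\label{t:11}
A codimension one foliation of $\p^n$, $n\ge3$, with a Kupka component is one of the pencils $\fa(P,Q)$.
\end{thma}

\begin{ex}
The foliation of $\C^3$ with first integral $xy(x+y)(x+ty)$ is a topological product at the points $(0,0,t)$, $t\ne0,1$, by the argument of section \ref{s:32}. It is a holomorphic product at none of them, since the cross-ratio of the four lines varies.
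\end{ex}

Thus Definition \ref{d:1} is locally weaker than the hypothesis of \cite{LN}. Our main result is that the global conclusion is the same.

\begin{thm}\label{t:1}
Let $\fa$ be a codimension one holomorphic foliation on $\p^n$, $n\ge3$, which is a topological product at every point of an irreducible component $\Ga$ of $\Sing(\fa)$. Then $\Ga$ is a Kupka component, and $\fa=\fa(P,Q)$ as in Example \ref{e:1}.
\end{thm}

On $\p^n$ the bundle $N_\fa$ is ample. Hence Theorem \ref{t:1} follows from Theorem \ref{t:11} and the next statement, which needs no compactness.

\begin{thm}\label{t:2}
Let $M$ be any complex manifold and $\Ga$ a connected open subset of $\Sing(\fa)$ at whose points $\fa$ is a topological product. Assume that $c_1(N_\fa)|_\Ga\neq0$ in $H^2(\Ga,\R)$. Then there are non-zero integers $p,q$, with $p+q\ne0$, such that near each point of $\Ga$ the foliation is given in suitable holomorphic coordinates by
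\begin{equation}\label{eq:1}
p\,x\,dy-q\,y\,dx=0.
\end{equation}
\end{thm}

This contains the codimension one case of \cite[Theorem 2]{Ro}. For Kupka components, linearity of the normal type goes back to G\'omez-Mont and Lins Neto \cite{GL}. We note two consequences.

\begin{Cor}\label{c:1}
Let $\Ga$ be a codimension two irreducible component of $\Sing(\fa)$ in $\p^n$. If $\fa$ is a topological product at the points of $\Ga$ outside an analytic set of codimension two in $\Ga$, then $\fa$ has a rational first integral.
\end{Cor}

\begin{Cor}\label{c:2}
Let $\Ga$ be a smooth connected component of $\Sing(\fa)$ in $\p^n$, of codimension two. Assume that near each of its points, in coordinates $(x,y,t_1,\dots,t_{n-2})$ with $\Ga=\{x=y=0\}$, a defining form satisfies Verdier's inequality
\begin{equation}\label{eq:2}
|\om(\pa/\pa t_j)|\le \mathrm{const}\cdot\|(x,y)\|\,\|\om\|,\qquad 1\le j\le n-2.
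\end{equation}
Then $\Ga$ is a Kupka component.
\end{Cor}

For families of plane curves, topological triviality is equivalent to constancy of the Milnor number. One may therefore hope that in Theorem \ref{t:1} it suffices to assume that the Milnor number of a generic plane section is constant along $\Ga$. This is false.

\begin{thm}\label{t:3}
There is a foliation $\fa$ of $\p^3$ whose singular set has a connected component $\Ga$, a smooth curve of degree $18$, with the following properties. For every $a\in\Ga$, the germ at $a$ of the restriction of $\fa$ to a generic plane through $a$ is holomorphically equivalent to $x^2dy+y^2dx=0$. No point of $\Ga$ is a Kupka point.
\end{thm}

We do not settle the following two questions.

\begin{prob}
Does Theorem \ref{t:1} have an analogue in higher codimension? In codimension one, is it enough that $\Ga$ be smooth and that \emph{all} transverse plane sections have the same finite Milnor number?
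\end{prob}

Theorem \ref{t:2} is proved in section \ref{s:2}, which opens with the statements of the auxiliary lemmas. The corollaries and Theorem \ref{t:3} are proved in section \ref{s:3}.

\section{Proof of Theorem \ref{t:2}}\label{s:2}

\subsection{Preliminaries and idea of the proof}

As in \cite{LN} we follow a separatrix along $\Ga$, and as in \cite{Ro} we use the Chern class of $N_\fa$. That class forces the separatrix to rotate as it travels over $\Ga$. The rotation is passed on to the exceptional curves of the reduction of a plane section, and we show that a curve with three special points cannot rotate. The difficulty is that the reduction exists in families only over a dense open part of $\Ga$. At the remaining points we use fundamental groups of leaves. This step is inspired by the incompressibility theorem of Mar\'in and Mattei \cite{MM}. Their theorem can fail in the presence of saddle-nodes \cite{Te}, so we prove a weaker statement that always holds (Claim \ref{cl:4}).

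We first fix the terminology for a plane germ after some blow-ups. A point is \emph{reduced} in two cases:
\begin{itemize}
\item it is regular, and in some coordinates the foliation is $dw=0$ and the exceptional divisor is contained in $\{sw=0\}$;
\item it is a saddle-node, or a non-degenerate singular point with quotient of eigenvalues not in $\Q_+$, and the exceptional curves through it are invariant.
\end{itemize}
Blowing up the non-reduced points leads in finitely many steps to the \emph{minimal reduction} \cite{Sei}, through which every reduction factors. Non-invariant exceptional curves are called \emph{dicritical}. The \emph{special points} of an invariant exceptional curve are its singular points and its intersections with dicritical curves.

Separatrices are always convergent and irreducible, and are identified with their strict transforms. A separatrix is \emph{ordinary} if it meets a dicritical curve of the minimal reduction, and \emph{rigid} otherwise. There are finitely many rigid ones. An \emph{integrable saddle} is a singularity with first integral $x^iy^j$, $i,j>0$, in some coordinates.

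We use the following classical facts; see also \cite{Br1,IY}.
\begin{itemize}
\item[(F1)] Every plane singularity has a separatrix. The indices along a smooth compact invariant curve $e$ add up to $e^2$. The two indices at a reduced non-degenerate point are reciprocal, and the strong separatrix of a saddle-node has index $0$ \cite{CS}.
\item[(F2)] The holonomy of the strong separatrix of a saddle-node has infinite order \cite{MR}. A reduced non-degenerate point having a separatrix with holonomy of finite order is an integrable saddle \cite{MaMo}.
\item[(F3)] A germ in $\mathrm{Diff}(\C,0)\setminus\{\mathrm{id}\}$ tangent to the identity has abelian centralizer, and has no periodic orbit in a small punctured disc.
\item[(F4)] $N_\fa$ is flat along the leaves (Bott's connection). For $e$ as in (F1), $N_\fa\cdot e-e^2$ counts the singular points on $e$ with positive multiplicities.
\item[(F5)] A complex hypersurface which is a locally flat topological submanifold is smooth. Indeed its Milnor fibers are contractible, whereas the monodromy at a singular point has Lefschetz number zero \cite{AC}.
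\end{itemize}

Let $V=B\times D$ be a box and $\g$ a separatrix of $\G$. For small $B$, the set $(\g\setminus\{0\})\times D$ is a closed leaf in $V\setminus\Ga$, with fundamental group $\Z$. By the Remmert--Stein theorem, $\g\times D$ is an analytic hypersurface. We call its germ along $\Ga\cap V$ a \emph{wall}, and say that it is \emph{ordinary} if $\g$ is. Walls are locally irreducible, and two distinct walls meet only along $\Ga$.

\begin{lemma}\label{l:1}
Let $V$ be a box.
\begin{itemize}
\item[(a)] A loop in a leaf of a sub-box, null-homotopic in its leaf of $\fa|_V$, is null-homotopic in its leaf of the sub-box.
\item[(b)] An irreducible germ of curve at a point of $\Ga\cap V$, tangent to $\fa$ and not contained in $\Ga$, lies in a wall.
\end{itemize}
\end{lemma}

Let $b$ be a smooth point of $\Ga$, and $t$ a holomorphic map from a neighborhood $U$ of $b$ to $\C^{n-2}$ which restricts to a chart of $\Ga$. The fibers of $t$ are called \emph{slices}.

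\begin{definition}\label{d:2}
The point $b$ is \emph{good} if, for some $U$ and $t$, there is a sequence of blow-ups $\pi\colon Y\to U$, with centers unramified over $\Ga$, such that:
\begin{itemize}
\item[a.] $\pi$ induces the minimal reduction of the restriction of $\fa$ to every slice;
\item[b.] near each point of $\pi^{-1}(\Ga)$, the fields $\pa/\pa t_j$ lift to holomorphic vector fields tangent to $\pi^*\fa$ and to $\pi^{-1}(\Ga)$.
\end{itemize}
We write $\Go$ for the open set of good points, and $\fa_b$ for the germ induced by $\fa$ on the slice $T_b$ through $b$.
\end{definition}

\begin{lemma}\label{l:2}
The set $\Ga\setminus\Go$ is locally contained in a nowhere dense analytic subset of $\Ga$. In particular, $V\cap\Go$ is connected and dense in $V\cap\Ga$ for every box $V$.
\end{lemma}

\begin{rem}\label{r:21}
The modification $\pi$ does not depend on $t$. Indeed, the slices of a second admissible map $t'$ are transverse to the fields in b., so $\pi$ reduces them too. By symmetry the two minimal reductions have the same length, hence they coincide.

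The local modifications therefore glue over $\Go$. Take a smooth tubular retraction onto $\Go$, which agrees with $t$ near a given base point. With a partition of unity we lift vector fields on $\Go$ to fields tangent to $\pi^*\fa$ and to $\pi^{-1}(\Ga)$. This defines a \emph{transport} of slices along paths of $\Go$, which lifts to their reductions and moves each point inside its leaf of $\fa$. It has two consequences for a box $V$ and a point $b\in V\cap\Go$.
\begin{itemize}
\item[(a)] Given a neighborhood $T'$ of $b$ in $T_b$, there is a smaller one $T''$ with this property: a loop in a leaf of $\fa_b|_{T''}$, null-homotopic in its leaf of $\fa|_V$, is null-homotopic in its leaf of $\fa_b|_{T'}$. To see this, note that radial transport retracts a small sub-box around $b$ into $T'$, sending leaves to leaves, and apply Lemma \ref{l:1}(a).
\item[(b)] Transport along a loop of $V\cap\Go$ fixes every separatrix of $\fa_b$. Indeed, the separatrix lies in a wall, which transport preserves. Near $b$ the wall is homeomorphic to the product of its slice by a ball, so this slice is irreducible.
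\end{itemize}
\end{rem}

Fix a rigid separatrix $\g$ of some $\fa_b$. Its transports form a finite covering of $\Go$. By Remark \ref{r:21}(b), this extends to a finite covering $\td\Ga\to\Ga$. Over the preimage $\td\Go$ of $\Go$, the punctured separatrices form a bundle $\cP$ of punctured discs, which maps into a leaf of $\fa$. Let $h$ be the positive loop in a fiber. It is central in $\pi_1(\cP)$, and over a box it generates $\pi_1(\Si\setminus\Ga)$, where $\Si$ is the corresponding wall. We call a loop of $\cP$ \emph{vanishing} if it lies over a box and, once pushed close to $\Ga$, is null-homotopic in $\Si\setminus\Ga$.

The last two lemmas use the hypothesis $c_1(N_\fa)|_\Ga\ne0$.

\begin{lemma}\label{l:3}
There are an integer $N\ne0$ and vanishing loops $\la_j$ such that
\begin{equation}\label{eq:3}
N h=\sum_j\la_j\quad\text{in }H_1(\cP,\Z).
\end{equation}
Moreover, the holonomy of $\g$ has finite order.
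\end{lemma}

\begin{lemma}\label{l:4}
Let $\g=e_0,e_1,\dots,e_l$ be a chain in the minimal reduction of $\fa_b$, where $e_1,\dots,e_l$ are invariant exceptional curves. Assume that each point $e_{j-1}\cap e_j$ is an integrable saddle, and that $e_1,\dots,e_{l-1}$ have two special points each. Then $e_l$ has at most two special points.
\end{lemma}

In section \ref{s:26} these lemmas give (\ref{eq:1}), first at good points and then everywhere.

\subsection{Proof of Lemma \ref{l:1}}

Let $\xi$ denote the coordinate of $B\subset\C^2$. On the universal cover of a leaf of $\G$, the components of $\{\|\xi\|<r\}$ are simply connected by the maximum principle. This proves (a).

For (b), pass to a sub-box in which some wall has a global equation $f$. We may assume that the curve is not in this wall. Then $f$ has positive winding number on small circles of the curve, and no zero on the leaf containing them. So these circles are essential in that leaf.

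Parametrizing the curve and projecting to $B$ gives a continuous map $g$ from a punctured disc to a leaf $L$ of $\G$. It is injective on $\pi_1$, and $g(z)\to0$ as $z\to0$. Lift $g$ to the covering $A\to L$ associated with the image of $\pi_1$. The Riemann surface $A$ is an annulus, and the lift of $g$ tends to one of its ends. The images of the circles $|z|=\varepsilon$ separate the two ends, so the maximum principle shows that $\xi\to0$ uniformly at that end. Since $\xi$ is holomorphic and not constant, the end is a puncture. Thus $\xi$ extends across it and parametrizes a separatrix of $\G$, which contains $g(z)$ for small $z$. \qed

\subsection{Proof of Lemma \ref{l:2}}

We begin with ordinary walls. An ordinary separatrix of $\G$ belongs to a family of separatrices parametrized by a small disc of a dicritical curve. For small $B$, the corresponding walls, with $\Ga$ removed, fill an open saturated set $W\subset V$ with $\pi_1(W)=\Z$. After shrinking the parameter disc, they are the fibers of a holomorphic submersion $c\colon W\to\{|c|<1\}$.

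\begin{claim}\label{cl:1}
Let $b\in V$ be a smooth point of $\Ga$, and let $t$ define slices near $b$. On $W$, near $b$, the foliation $\fa$ is transverse to the slices. In the minimal reduction of the foliation induced on $T_b$, the closure of $\{|c|<1/2\}\cap T_b$ meets no invariant exceptional curve.
\end{claim}

\begin{proof}
Assume $t(b)=0$. Work in a sub-box where a wall disjoint from $\overline W\setminus\Ga$ has an equation $f$. At a general point of $\Ga$, the normalization of a given wall of the family has coordinates $(\zeta,t)$, with $\Ga=\{\zeta=0\}$ and $f=\zeta^m\cdot\mathrm{unit}$. The circle $|\zeta|=\varepsilon$ generates $\pi_1(W)$. Hence $z=f^{1/m}$ is single valued on $W$.

Let $K$ be a small compact neighborhood of $b$. The map $(f,t)$ has no zero on $\pa K\cap\overline W$. So, for small $\varepsilon$, the map $(c,z,t)$ on $W\cap K$ is proper over
\[
\{|c|<1,\ 0<|z|<\varepsilon,\ \|t\|<\varepsilon\}.
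\]
Its degree is one, as we see for general $t$ and small $z$. It is therefore biholomorphic, which gives the transversality. Its inverse is bounded and extends across $z=0$. Setting $t=0$ we get a holomorphic map $\Psi(c,z)$ into $T_b$, which is injective for $z\neq0$ and contracts $\{z=0\}$ to $b$.

We lift $\Psi$ through the reduction, arguing as in \cite[II.8]{Be}. Suppose that at some stage $\Psi$ is holomorphic and contracts $\{z=0\}$ to a point. This point lies on infinitely many separatrices, so it is blown up. In coordinates centered at it write $\Psi=z^k(\psi_1,\psi_2)$, with $k\ge1$ maximal. If $\psi_1,\psi_2$ had a common zero, the inverse of the lifted map would contract the new exceptional curve to that zero. There $\Psi$ vanishes to order at least two, so the blow-down map would vanish to order at least two along the exceptional curve. This is false. Hence the lift is holomorphic.

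Eventually $\{z=0\}$ is not contracted. The lift then has discrete fibers and is injective on a dense open set, so it is an open embedding. On its image the foliation is $dc=0$ and the exceptional divisor is $\{z=0\}$. No further blow-up takes place there, and the claim follows.
\end{proof}

Near an arbitrary point of $\Ga$, take a generic linear map $t$ to $\C^{n-2}$. It is finite on $\Ga$, and its fibers cut out with $\fa$ a foliation by curves $\cH$. We apply Seidenberg's theorem with parameters. At each stage, consider the locus where $\cH$ is singular or fails to have normal crossings with the divisor. Blow up those of its components which dominate $\Ga$ and consist of non-reduced points of the slices. The process stops, and gives a map $\pi$ inducing the minimal reduction on a very general slice.

After discarding a nowhere dense analytic subset of $\Ga$, we may assume the following. The map $t$ is a local chart of $\Ga$. The centers and the singular set of $\pi^*\cH$ are unramified over $\Ga$. On each slice the singular points are non-degenerate or saddle-nodes, and the normal crossing conditions hold.

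Let $\om$ be a local form defining $\pi^*\fa$. At a regular point of $\pi^*\cH$, choose coordinates $(s,w,t)$ in which this foliation is generated by $\pa/\pa s$. Up to a unit,
\begin{equation}\label{eq:4}
\om=A(w,t)\,dw+\sum_jC_j(w,t)\,dt_j ,
\end{equation}
with coprime coefficients. The tangency divisor of $\pi^*\fa$ with the slices is $\{A=0\}$. By (\ref{eq:4}), a component of it which dominates the $t$-space is invariant by $\pi^*\cH$ but not by $\pi^*\fa$.

\begin{claim}\label{cl:2}
No component $H$ of the tangency divisor has an image containing an open subset of $\Ga$.
\end{claim}

\begin{proof}
Suppose first that $H$ is not exceptional. For each $b$, the intersection $\pi(H)\cap T_b$ contains a curve through $b$, which is tangent to $\fa$. By Lemma \ref{l:1} it lies in a wall, and by Claim \ref{cl:1} this wall is not ordinary. There are only finitely many such walls, so $\pi(H)$ contains an open part of one of them. But $H$ is not invariant by $\pi^*\fa$, a contradiction.

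Suppose now that $H$ is exceptional. At a general point $y\in H$ the foliation $\pi^*\fa$ is regular and transverse to $H$. The plaque through $y$ contains a curve transverse to $H$. By Lemma \ref{l:1}, the plaque lies in the strict transform of a wall. Take $y$ very general, so that this wall is ordinary and $\pi$ induces the minimal reduction of the slice through $y$. The set $W$ attached to the wall is open and saturated, so it contains all points near $y$ outside $H$, and $c$ is small at those points. Since $y$ lies on an invariant exceptional curve of its slice, this contradicts Claim \ref{cl:1}.
\end{proof}

After discarding a further analytic subset, $\om$ restricts on each slice to a form with isolated zeros. In particular, exceptional divisors invariant by $\pi^*\cH$ are invariant by $\pi^*\fa$: the second paragraph of the last proof applies to any that is not.

It remains to lift $\pa/\pa t_j$. At a regular point, choose the coordinates in (\ref{eq:4}) so that the divisor lies in $\{sw=0\}$, and take $\pa/\pa t_j-(C_j/A)\,\pa/\pa w$.

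The form $\om$ vanishes along the singular set of $\pi^*\cH$. This is clear if there is no blow-up. Otherwise $\om$ kills there the tangent spaces of the slice and of an invariant divisor transverse to it. Write $\om=A\,dx+A'dy+\sum C_jdt_j$. At a non-degenerate point, $A$ and $A'$ generate the ideal of the singular set, so $C_j\in(A,A')$ and the lifts exist. At a saddle-node, $d\om$ is non-zero on the slice, and we take the lifts in $\ker d\om$ by Kupka's theorem.

These fields show that the analytic types of the singular points are locally constant. Thus $\pi$ is the minimal reduction on every slice. \qed

\subsection{Proof of Lemma \ref{l:3}}

There is a map from a closed connected oriented surface $S$ to $\Ga$ on which $N_\fa$ has non-zero degree. After passing to a finite cover of $S$, it lifts to $\td\Ga$. Triangulate $S$ so finely that each triangle goes into a box of small diameter. By Lemma \ref{l:2} we can perturb the map so that the $1$-skeleton goes into $\td\Go$. Lift the $1$-skeleton to $\cP$.

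The boundary of the $j$-th triangle lifts to a loop $\la_jh^{n_j}$, with $\la_j$ vanishing. The sum of these boundaries is zero. This gives (\ref{eq:3}) with $N=-\sum n_j$.

Suppose that $N=0$. Changing the lifts of the edges by multiples of $h$, we can make every $n_j$ zero. The lift then extends over each triangle, inside the corresponding wall minus $\Ga$. We obtain a map from $S$ to a leaf of $\fa$. It is close to the original map, hence homotopic to it in $M$. By (F4) the degree of $N_\fa$ on $S$ is zero, a contradiction.

Let $G\subset\mathrm{Diff}(\C,0)$ be the holonomy group of $\pi_1(\cP)$, and $g\in G$ the holonomy of $h$. Vanishing loops have trivial holonomy. So (\ref{eq:3}) gives $g^N\in[G,G]$, and $g^N$ is tangent to the identity. It is also central in $G$. If $g^N\ne\mathrm{id}$, then $G$ is abelian by (F3), and $g^N=\mathrm{id}$ after all. \qed

\subsection{Proof of Lemma \ref{l:4}}

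Put $e=e_l$ and $z_0=e_{l-1}\cap e$. Suppose that $e$ has further special points $z_1,\dots,z_k$, with $k\ge2$. Let $d_i\subset e$ be a small closed disc around $z_i$, and let $e^*$ be the closure of $e\setminus\bigcup_{i=0}^k d_i$.

Take a thin plumbing neighborhood $\U$ of the exceptional divisor in the reduced slice. Over $e^*$ it is a disc bundle $\rho$ transverse to the foliation. Near $\pa d_i$ we take $\rho(s,u)=s$ in holomorphic coordinates with $e=\{u=0\}$ and $d_i=\{|s|\le1\}$. The solid tori $H_i=\rho^{-1}(\pa d_i)$, $1\le i\le k$, cut $\U$ into a central part and $k$ branches $X_i\supset d_i$.

Let $R$ be the central part minus $\g\cup e_1\cup\dots\cup e_l$. It retracts by deformation onto $\rho^{-1}(e^*)\setminus e^*$. The group $\pi_1(e^*)$ is free on loops $g_1,\dots,g_k$ around $z_1,\dots,z_k$. Let $m_i$ be the order of the holonomy of $g_i$ if this order is finite and at least $2$. Otherwise put $m_i=\infty$. Then $\rho$ induces a surjection
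\[
\kappa\colon\pi_1(R)\longrightarrow\Pi=\langle g_1,\dots,g_k\mid g_i^{m_i}=1\text{ whenever }m_i<\infty\rangle .
\]
The group $\Pi$ is a free product of $k$ non-trivial cyclic groups. In the next two claims, leaves are taken outside the exceptional divisor, and $\U'\subset\U$ is a sufficiently small neighborhood of that divisor.

\begin{claim}\label{cl:3}
If a leaf contains a closed disc $\De\subset X_i\cap\U'$ with $\pa\De=\De\cap H_i$, then $m_i<\infty$.
\end{claim}

\begin{proof}
We may assume that such discs exist arbitrarily close to the divisor. Let $(m,w)$ be the winding numbers of $(s,u)$ on $\pa\De$. By transversality, $m\ne0$. The complement of the divisor in $X_i$ retracts onto a compact oriented $3$-manifold bounded by one torus. By duality, the classes of that torus which bound form a group of rank one. So the rational number $w/m$ is the same for all the discs.

As $\De$ approaches the divisor, $w/m$ tends to the index of $e$ at $z_i$. Hence the multiplier of the holonomy of $g_i$ is a root of unity. This holonomy has arbitrarily small periodic orbits, so it has finite order by (F3). We must show that it is not the identity.

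If it is, we can take for $u$ a first integral near $\pa d_i$. Glue to $X_i$ the cap $\{1\le|s|\le\infty,\ |u|<\varepsilon\}$, foliated by $du=0$. The disc $d_i$ closes up to a rational curve $\bar e$, and $\De$ to a smooth rational leaf $\bar\De$. Let $K$ be the canonical class of the new surface and $N'$ the normal bundle of its foliation. Then $\bar\De^2=N'\cdot\bar\De=0$ and $K\cdot\bar\De=-2$. In homology,
\[
\bar\De=\bar e+\sum a_jE_j,
\]
where the $E_j$ are the exceptional curves in $X_i$.

Suppose that there is at least one $E_j$. From $\bar\De\cdot E_j=0$ and negative definiteness we get $a_j>0$. From $\bar\De\cdot\bar e=0$ we get $\bar e^2<0$, so $K\cdot\bar e\ge-1$. Therefore some $E_j$ has $K\cdot E_j<0$ and is a $(-1)$-curve. Contract it and repeat the argument.

When no $E_j$ is left, $\bar e$ is homologous to $\bar\De$. It is then smooth by adjunction, and carries no singular point by (F4). If some curve was contracted, this contradicts the minimality of the reduction. If none was, $z_i$ is not special, again a contradiction.
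\end{proof}

\begin{claim}\label{cl:4}
A loop of $R$ which lies in a leaf $L$ of $\U'$, and is null-homotopic in $L$, belongs to $\ker\kappa$.
\end{claim}

\begin{proof}
The leaf $L$ meets $H=\bigcup H_i$ transversely. If $m_i<\infty$, every circle of $L\cap H_i$ has degree $m_i$ over $\pa d_i$, so it is trivial in $\Pi$.

We first show that any circle $\sigma$ of $L\cap H$ which is null-homotopic in $L$ is trivial in $\Pi$. It bounds an embedded disc $\De\subset L$, and we use induction on the number of circles of $\De\cap H$. Let $\De_0$ be the component of $\De\setminus H$ adjacent to $\sigma$. Its other boundary circles are trivial in $\Pi$ by induction. If $\De_0\subset R$, then $\sigma$ is a product of their conjugates. If $\De_0\subset X_i$, it suffices to see that $m_i<\infty$. When there is no other boundary circle this is Claim \ref{cl:3}. When there is one, it represents a non-zero power of $g_i$ which is trivial in $\Pi$.

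Now make a null-homotopy of the given loop transverse to $H$. This writes the loop, in $\pi_1(R)$, as a product of conjugates of loops of $L\cap H$ which are null-homotopic in $L$. Since $\pi_1(L)$ is torsion free, each of these is trivial in $L\cap H$ or is a power of a circle $\sigma$ as above.
\end{proof}

We now let the slice move. Transport over $\td\Go$ preserves $\g$, hence each $e_j$ and the point $z_0$. Let $\cN\to\td\Go$ be the bundle whose fiber is a thin neighborhood of $\g\cup e_1\cup\dots\cup e_{l-1}\cup d_0$, minus these curves. Its fiber has the homotopy type of a torus. The space $\cN$ is homotopy equivalent both to the punctured normal bundle of $\cP$ and to its own part over $\pa d_0$.

Choose an affine coordinate $z$ on $e\setminus\{z_0\}$ and put
\[
w_{ij}=\frac{z-z_i}{z_j-z_i},\qquad \delta=\prod_{1\le i\ne j\le k}w_{ij}.
\]
The function $\delta$ depends neither on the coordinate nor on the numbering of the $z_i$. So it is defined on the whole family of curves $e$. The winding number of $\delta\circ\rho$ defines a homomorphism $\chi\colon H_1(\cN,\Z)\to\Z$. A loop $\la$ of $\cP$ with trivial holonomy lifts to a loop $\hat\la$ in a nearby leaf, which we regard as a loop of $\cN$.

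\begin{claim}\label{cl:5}
If $\la$ is vanishing, then $\chi(\hat\la)=0$.
\end{claim}

\begin{proof}
The loop $\la$ lies over a loop of $V\cap\Go$, for some box $V$. We work in the slice $T_b$ at its base point, and denote by $\Phi$ the transport along it. Fix loops generating $\pi_1(e\setminus\{z_0,\dots,z_k\})$. Take $d_1,\dots,d_k$ so small that these loops and their images by $\Phi$ avoid them. Apply Remark \ref{r:21}(a) with $T'=\pi(\U')$ to get $T''$.

Next choose $x_0\in\g\setminus\{b\}$ very close to $b$, and a small disc $\tau\subset T_b$ transverse to $\g$ at $x_0$. Follow $\Phi$ by an isotopy along the leaves, supported near a small compact part of $\g\setminus\{b\}$, so that $\Phi$ preserves the germ $(\tau,x_0)$ and the track of $x_0$ is homotopic to $\la$. Then $\Phi|_\tau$ is the holonomy of $\la$, that is, the identity. For $x\in\tau\setminus\{x_0\}$ near $x_0$, the track of $x$ is a loop $\hat\la$, null-homotopic in its leaf of $\fa|_V$.

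The leaves through $\tau\setminus\{x_0\}$ cross the integrable saddles of the chain and fill a neighborhood of $\pa d_0$ in $R$. Hence $\pi_1(R,x)$ is generated by loops $\alpha\beta$ of the following kind: $\alpha$ is a path in a leaf, from $x$ to a point of $\tau$, following the chain and the fixed loops of $e$; and $\beta$ is a path in $\tau\setminus\{x_0\}$. By our choices, $\alpha$ and $\Phi(\alpha)$ lie in $R\cap T''$ when $x$ is close to $x_0$.

The track of $\alpha$ shows that $\Phi(\alpha)\alpha^{-1}$ is null-homotopic in its leaf of $\fa|_V$. By Remark \ref{r:21}(a) and Claim \ref{cl:4}, it lies in $\ker\kappa$. Since $\Phi(\beta)=\beta$, transport along $\hat\la$ induces the identity on $\Pi$.

Slide $\hat\la$ inside $\cN$ to the part over $\pa d_0$, and project it by $\rho$. We get a motion of points $z,z_1,\dots,z_k$ of the affine line, with the base point $z$ far from the others, which acts trivially on $\Pi$. The $g_i$ are pairwise non-conjugate in $\Pi$, so each $z_i$ returns to itself.

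Fix $i\ne j$ and forget the other points. In the coordinate $w_{ij}$, the points $z_i,z_j$ stay at $0,1$, while the base point turns around both some number $\ell$ of times. On the quotient $\langle g_i\rangle*\langle g_j\rangle$ of $\Pi$, the motion thus acts, for standard generators, as conjugation by $(g_ig_j)^{\pm\ell}$. This free product has trivial center, and $g_ig_j$ has infinite order. Hence $\ell=0$. Every $w_{ij}$ therefore has winding number zero, and so does $\delta$.
\end{proof}

Let $m$ be the order of the holonomy of $h$, and $\hat h$ the lift of $h^m$ to a nearby leaf. Along the chain this leaf is an annulus, so $\hat h$ slides to a loop covering $\pa d_0$ with non-zero degree. Since $k\ge2$, the function $\delta$ has a pole at $z_0$. Thus $\chi(\hat h)\ne0$.

By (\ref{eq:3}), the class $N\hat h-m\sum\hat\la_j\in H_1(\cN,\Z)$ is a multiple of the meridian of $\cP$. Bott's connection gives a closed $1$-form on the punctured normal bundle of $\cP$. Its period is $2\pi i$ on the meridian, and $0$ on the lifts $\hat h$ and $\hat\la_j$. So $N\hat h=m\sum\hat\la_j$. Applying $\chi$ contradicts Claim \ref{cl:5}. \qed

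\subsection{End of the proof}\label{s:26}

We first determine $\fa_b$ for $b\in\Go$. If it is reduced, it is an integrable saddle by Lemma \ref{l:3} and (F2). Suppose that it is not reduced, and let $\mathcal A$ be a connected component of the union of the invariant exceptional curves.

We choose a separatrix as in the proofs of the Camacho--Sad theorem in \cite{Seb,To}. Cut the tree $\mathcal A$ at the corners which are saddle-nodes, and orient each cut towards the strong separatrix. Some piece $\mathcal T$ is a sink: it contains the strong separatrix of every saddle-node corner lying on it.

We assert that $\mathcal T$ has a singular point, not a corner, which is non-degenerate or is a saddle-node with strong separatrix transverse to $\mathcal T$. If not, the only non-zero indices along its curves $E_i$ are at its inner corners. As $\mathcal T$ is a tree, there are numbers $r_i\ne0$ such that the index of $E_i$ at $E_i\cap E_j$ is $-r_j/r_i$. Then (F1) gives $(\sum r_jE_j)\cdot E_i=0$ for all $i$, contradicting negative definiteness.

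By Lemma \ref{l:3} and (F2), the point just found is an integrable saddle $\g\cap e_1$, with $\g$ rigid and $e_1\subset\mathcal T$. By Lemma \ref{l:4}, $e_1$ has at most one other special point. Suppose that there is one and that it is singular. The holonomy of $e_1$ around it has finite order. It is not a saddle-node: its strong separatrix could be neither $e_1$ nor a rigid separatrix, by (F2), nor another exceptional curve, by the choice of $\mathcal T$. So it is an integrable saddle. If it is a corner, we repeat the argument on the next curve, which is again in $\mathcal T$.

It follows that $\mathcal A$ is a chain. Each of its curves has one or two special points, all its singular points are integrable saddles, and only its last curve can meet a dicritical curve.

Now recall what contracting an invariant $(-1)$-curve with non-degenerate singular points gives. If it has one such point, the result is regular. If it has two, the result is non-degenerate, with eigenvalues $\nu_1,\nu_2$ such that the two indices were $\nu_1/(\nu_2-\nu_1)$ and $\nu_2/(\nu_1-\nu_2)$. When both indices are negative, so is $\nu_1/\nu_2$. Hence a $(-1)$-curve of $\mathcal A$ would contract to a reduced point, and by minimality there is none.

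Dicritical curves are disjoint, and each $\mathcal A$ meets at most one. So there is exactly one dicritical curve, and it is the only $(-1)$-curve. It contracts to a radial singularity. Every remaining curve is then invariant with exactly two singular points, both non-degenerate, and this persists under further contractions. Thus $\fa_b$ is non-degenerate and has infinitely many separatrices. By the Poincar\'e--Dulac theorem it is linear, with positive rational quotient of eigenvalues.

In both cases $\fa_b$ is non-degenerate, so $\fa$ is a holomorphic product at $b$, as at the end of the proof of Lemma \ref{l:2}. It is given near $b$ by (\ref{eq:1}), with $p>0$ and $q\ne0$ coprime.

Let now $a\in\Ga$ be arbitrary. Take a box $V=B\times D$ around $a$, and $b\in V\cap\Go$. By Lemma \ref{l:1}, the germs $\{x=0\}$ and $\{y=0\}$ at $b$ belong to walls $\Si_1=\g_1\times D$ and $\Si_2=\g_2\times D$. As $\Si_i$ is smooth at $b$, the knot group of $\g_i$ is $\Z$, so $\g_i$ is smooth. Hence $\Si_i$ is locally flat in $V$, and $\Ga$ is locally flat in $\Si_1$. By (F5), all three are smooth at $a$. Let $f_i$ be a reduced equation of $\Si_i$ at $a$. The two walls are transverse at general points of $\Ga$, so $f_2|_{\Si_1}$ is a reduced equation of $\Ga$. Thus $f_1,f_2$ are part of a coordinate system at $a$.

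On a sub-box $B'\times D'$ around $b$, the first integral $y^p/x^q$ depends only on the first factor. So it extends to a map $\varphi\colon(B'\setminus\{0\})\times D\to\p^1$, constant on the leaves. Holonomy maps are holomorphic, hence so is $\varphi$. By Levi's theorem it extends meromorphically across $\Ga$, and its divisor is $p\Si_2-q\Si_1$. After multiplying $f_2$ by a unit we have $\varphi=f_2^p/f_1^q$. This is (\ref{eq:1}) at $a$. Since $\Ga$ is connected, the same pair $p,q$ serves at all points.

Finally, suppose that $p+q=0$. Then the local first integrals are the functions $xy$, and on overlaps each is a function of the other. The forms $d(xy)$ define $\fa$, and their transition functions are locally constant on $\Ga$. This gives $c_1(N_\fa)|_\Ga=0$, contrary to the hypothesis. Theorems \ref{t:2} and \ref{t:1} are proved. \qed

\section{Corollaries \ref{c:1} and \ref{c:2}, and Theorem \ref{t:3}}\label{s:3}

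\subsection{Proof of Corollary \ref{c:1}}

Let $Z\subset\Ga$ be the excluded analytic set. A generic linear $\p^3$ meets $\Ga$ in a curve disjoint from $Z$. So $c_1(N_\fa)$ is non-zero on the connected set $\Ga\setminus Z$. By Theorem \ref{t:2}, this set is smooth and consists of Kupka points. A generic $\p^3$ is transverse to it, so the restriction of $\fa$ has a Kupka component. By Theorem \ref{t:11} the restriction has a rational first integral. Then so does $\fa$, by \cite[Corollary 1]{LN}. \qed

\subsection{Proof of Corollary \ref{c:2}}\label{s:32}

We use rugose vector fields, as in \cite{Ve}. Write $\om=A\,dx+A'dy+\sum C_jdt_j$. Close to $\Ga$, inequality (\ref{eq:2}) gives $|C_j|\le\mathrm{const}\cdot\|(x,y)\|\,\|(A,A')\|$. In particular $(A,A')$ vanishes only on $\Ga$. The fields
\[
\frac{\pa}{\pa t_j}-\frac{C_j}{|A|^2+|A'|^2}\Big(\overline{A}\,\frac{\pa}{\pa x}+\overline{A'}\,\frac{\pa}{\pa y}\Big)
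\]
are smooth outside $\Ga$ and tangent to $\fa$, and their $(x,y)$-part is $O(\|(x,y)\|)$. Use them to lift the radial segments of the $t$-space. By Gronwall's inequality, the distance to $\Ga$ changes by a bounded factor along the lifts. They therefore define a box, with $\G=\fa|_{t=0}$, and Theorem \ref{t:1} applies. \qed

\subsection{Proof of Theorem \ref{t:3}}

The example is a pencil of sextics which touch along a curve. Such contact is a classical feature of symmetric determinantal surfaces; see \cite{Cat}.

On the space of pairs $(S,v)$, where $S$ is a symmetric $3\times3$ matrix and $v\in\C^3$, put
\[
f=\det S,\qquad g=v^{T}\mathrm{adj}(S)\,v,\qquad \varphi=g/f=v^TS^{-1}v .
\]
The set $Z=\{f=g=0\}$ equals $\{\rk(S|v)\le2\}$. Its subset
\[
Z'=\{\rk(S|v)\le1\}\cup\{v=0,\ \det S=0\}
\]
has codimension $4$ in the space of pairs.

\begin{claim}
Near each point of $Z\setminus Z'$ there is a submersion $(x,y,H)$ to $\C^3$ such that $(f,g)=(x^2,y)$ as ideals, and $\varphi$ or $1/\varphi$ equals $H+x^2/y$.
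\end{claim}

\begin{proof}
Suppose that $\rk S=2$. After a change of basis write
$S=\left(\begin{smallmatrix}S_1&m\\ m^T&m_0\end{smallmatrix}\right)$ and $v=(v_1,v_0)$, with $S_1$ invertible of size $2$. Completing the square gives $\varphi=H+x^2/y$, where
\[
H=v_1^TS_1^{-1}v_1,\qquad x=v_0-m^TS_1^{-1}v_1,\qquad y=m_0-m^TS_1^{-1}m .
\]
At our point $x=0$ and $v\ne0$, so $v_1\ne0$ and $(x,y,H)$ is a submersion.

Suppose that $\rk S=1$. Completing the square at a non-zero diagonal entry gives $\varphi=H_0+w^TS_2^{-1}w$, with $H_0$ holomorphic. Here $w\ne0$, and the entries of the symmetric $2\times2$ matrix $S_2$ are coordinates vanishing at the point. In a moving basis, $w=(0,1)$ and $S_2=\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$. With $y=a+H_0(ac-b^2)$ we get
\[
\frac1\varphi=\frac{ac-b^2}{y}=\frac{c}{1+H_0c}-\frac{b^2}{(1+H_0c)\,y}.
\]
Take $H=c/(1+H_0c)$ and $x=ib/\sqrt{1+H_0c}$. In both cases the formulas also give the assertion on ideals.
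\end{proof}

Now let the entries of $S$ be quadratic forms on $\C^4$, and those of $v$ linear forms. Then $f$ and $g$ are sextics. Let $\fa$ be the foliation of $\p^3$ with first integral $g/f$, and $\Ga=\{f=g=0\}$.

In an affine chart, the $1$-jet of $(S,v)$ at any point can be prescribed arbitrarily. By Sard's theorem, for almost all coefficients this jet avoids any given countable union of submanifolds of codimension at least $4$. So we may assume that $(S,v)$ avoids $Z'$ and that, at every point of $\Ga$:
\begin{itemize}
\item[(i)] $dx\wedge dy\ne0$, so that there are local coordinates $(x,y,t)$;
\item[(ii)] in these coordinates, $(H_t,\ H_x^2-4H_y)\ne(0,0)$.
\end{itemize}
Indeed, lying on $Z$ is two conditions, and the failure of (i) or (ii) is two more.

By (i), $\Ga$ is a smooth curve of degree $36/2=18$. It is connected, being the intersection of two surfaces. Near $a\in\Ga$ the foliation is defined by
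\[
\om=2xy\,dx-x^2dy+y^2dH .
\]
Both $\om$ and $d\om$ vanish on $\Ga$, so $\Ga$ has no Kupka point.

On a generic plane through $a$ we have $H=H(a)+h_1x+h_2y+\cdots$, with $h_1^2\ne4h_2$ by (ii). The quadratic parts $2xy+h_1y^2$ and $h_2y^2-x^2$ of the restricted form are then coprime. The same holds on nearby parallel planes, so $\Sing(\fa)=\Ga$ near $a$.

The restriction to the plane has the first integral $(x^2+h_1xy+h_2y^2+\cdots)/y$. Its zeros and poles form three smooth, pairwise transverse curves. In suitable coordinates it therefore equals $u\cdot xy/(x+y)$, with $u$ a unit. Replacing $(x,y)$ by $(ux,uy)$ removes the unit. The level curves of $xy/(x+y)$ are the leaves of $x^2dy+y^2dx=0$. \qed

\begin{thebibliography}{MaMo}

\bibitem[AC]{AC} N. A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973), 113--118.

\bibitem[Be]{Be} A. Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge Univ. Press, 1996.

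\bibitem[Br1]{Br1} M. Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem[Br2]{Br2} M. Brunella, \emph{Sur les feuilletages de l'espace projectif ayant une composante de Kupka}, Enseign. Math. 55 (2009), 227--234.

\bibitem[Ca1]{Ca1} O. Calvo-Andrade, \emph{Foliations with a Kupka component on algebraic manifolds}, Bol. Soc. Brasil. Mat. 30 (1999), 183--197.

\bibitem[Ca2]{Ca2} O. Calvo-Andrade, \emph{Foliations with a radial Kupka set on projective spaces}, arXiv:1309.3298.

\bibitem[CS]{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982), 579--595.

\bibitem[Cat]{Cat} F. Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Invent. Math. 63 (1981), 433--465.

\bibitem[CL]{CL} D. Cerveau and A. Lins Neto, \emph{Codimension one foliations in $\C P^n$, $n\ge3$, with Kupka components}, Ast\'erisque 222 (1994), 93--133.

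\bibitem[GL]{GL} X. G\'omez-Mont and A. Lins Neto, \emph{Structural stability of singular holomorphic foliations having a meromorphic first integral}, Topology 30 (1991), 315--334.

\bibitem[IY]{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem[Ku]{Ku} I. Kupka, \emph{The singularities of integrable structurally stable Pfaffian forms}, Proc. Nat. Acad. Sci. USA 52 (1964), 1431--1432.

\bibitem[LN]{LN} A. Lins Neto, \emph{Local transversely product singularities}, Ann. H. Lebesgue 4 (2021); arXiv:1810.04193, whose numbering we follow.

\bibitem[MM]{MM} D. Mar\'in and J.-F. Mattei, \emph{Incompressibilit\'e des feuilles de germes de feuilletages holomorphes singuliers}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 855--903.

\bibitem[MR]{MR} J. Martinet and J.-P. Ramis, \emph{Probl\`emes de modules pour des \'equations diff\'erentielles non lin\'eaires du premier ordre}, Publ. Math. IH\'ES 55 (1982), 63--164.

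\bibitem[MaMo]{MaMo} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980), 469--523.

\bibitem[Ro]{Ro} R. Rosas, \emph{Transversely product singularities of foliations in projective spaces}, arXiv:2211.09963.

\bibitem[Seb]{Seb} M. Sebastiani, \emph{Sur l'existence de s\'eparatrices locales des feuilletages des surfaces}, An. Acad. Brasil. Ci\^enc. 69 (1997), 159--162.

\bibitem[Sei]{Sei} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968), 248--269.

\bibitem[Te]{Te} L. Teyssier, \emph{Germes de feuilletages pr\'esentables du plan complexe}, arXiv:1303.2866.

\bibitem[To]{To} M. Toma, \emph{A short proof of a theorem of Camacho and Sad}, Enseign. Math. 45 (1999), 311--316.

\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976), 295--312.

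\end{thebibliography}

\end{document}
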